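\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sa}{{\star_1}}
\newcommand{\sd}{{\star_2}}

\title{Efficient Enumeration without Determinism or Structuredness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the enumeration of the satisfying assignments of a circuit in
\emph{decomposable negation normal form} (DNNF). For deterministic and
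structured circuits, the delay is known to be independent of the circuit. For
general DNNFs, the known delay bounds are at least linear in the circuit size.
We show that both hypotheses can be dropped, at the price of a longer
preprocessing. For every DNNF $C$ and every $t\ge1$, a randomized algorithm
enumerates the assignments of $C$ with preprocessing $|C|^{O(t^4)}$ and delay
$|C|^{1/t}$ times a fixed polynomial in the length of each assignment. Thus
polynomial preprocessing brings the dependence of the delay on $C$ down to
$|C|^{\eps}$ for any $\eps>0$, and quasi-polynomial preprocessing removes it.

The result applies to every problem that can be compiled to DNNFs. We use it for
arbitrary factorized databases, and for unions of acyclic conjunctive queries
with projections, in combined complexity.
\end{abstract}

\section{Introduction}

An \emph{enumeration algorithm} lists the solutions of a problem one by one,
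after a \emph{preprocessing phase}. It is judged by its \emph{delay}, the time
spent on each new solution. When the input is much larger than a single
solution, as in databases, one wants the delay to depend on the solution and not
on the input.

Amarilli, Bourhis, Jachiet and Mengel~\cite{ABJM17} proposed a general way to
reach this goal: compile the solutions to a circuit, then enumerate from the
circuit. They obtained linear preprocessing and delay linear in each assignment
for circuits that are \emph{decomposable}, \emph{deterministic} and
\emph{structured}, and they asked whether some of their hypotheses could be
lifted. Decomposability cannot simply be removed, because finding one solution
would then be NP-hard. The natural limit of the approach is therefore the class
of all decomposable circuits, or \emph{DNNFs}~\cite{Darwiche01}. DNNFs are closed
under union and projection, and they can be exponentially smaller than their
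deterministic~\cite{BCMS16} or structured~\cite{PD10} counterparts.

Much less is known in this generality. Backtracking enumerates the assignments of
a DNNF $C$ on $n$ variables with delay $O(n|C|)$, see~\cite{DM02}, and to our
knowledge no bound polynomially smaller than $|C|$ was known. The obstacle is
that each solution may be produced in many ways. Capelli and
Strozecki~\cite{CS21} conjectured that, for this reason, even DNF formulas admit
no algorithm with polynomial preprocessing and delay polynomial in the size of a
solution. For DNFs with $m$ terms they achieved delay
$O(n^2m^{1-\log_32})$~\cite{CS23}. For structured nondeterministic circuits,
Amarilli, Bourhis, Mengel and Niewerth~\cite{ABMN19} obtained a delay that
depends polynomially on the width. The closest work to ours is that of Bringmann,
Fischer and Wang~\cite{BFW26}, who enumerate the answers to a tree-shaped query
with projections with polynomial preprocessing and polylogarithmic delay. In
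circuit terms their setting is nondeterministic but structured. One tree governs
all solutions, so the variables are split in few ways, and each split gives one
sparse matrix product. In that setting their bounds are better than ours. In an
unstructured circuit every gate may split the variables differently, and one
matrix product per split is no faster than backtracking.

Our main result (Theorem~\ref{thm:main}) covers all DNNFs. For every $t\geq1$, we
enumerate with preprocessing $|C|^{O(t^4)}$ and delay
$|C|^{1/t}\cdot\|S\|^{O(1)}$, where $\|S\|$ is the bit length of the assignment
$S$ being produced, written as the list of its true variables. The assignments
come in order of Hamming weight. Taking $t$ constant gives polynomial
preprocessing and an arbitrarily small power of $|C|$ in the delay. Taking
$t=\lceil\log|C|\rceil$ gives quasi-polynomial preprocessing and a delay that
does not depend on the circuit at all (Theorem~\ref{thm:cases}). We do not obtain
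polynomial preprocessing and circuit-independent delay simultaneously. The
algorithm is randomized, and its constants are far too large for practical use.

The proof computes the solutions in large batches. Each batch reduces to finding
the coefficients of a polynomial that has a small arithmetic circuit and about
$2^h$ candidate monomials, and we must do so in time close to $2^h$. We hash the
monomials to $\F_2^h$. In characteristic two, the hash table is determined by the
multilinear coefficients of a polynomial in only $h$ variables, which again has a
small circuit. The coefficients of degree well below $h/2$ are few, and those of
degree well above $h/2$ depend on few candidates. Each remaining monomial is very
sparse on some set of variables, taken from a random family. On such a set, the
computation becomes a sum of outer products whose indices are split in
exponentially many ways. We compute this sum with a fast matrix multiplication
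scheme whose decoding step is the same for all splits. Figure~\ref{fig:overview}
summarizes these reductions.

\begin{figure}[t]
\centering\small
\newcommand{\stage}[1]{\fbox{\begin{tabular}{@{}c@{}}#1\end{tabular}}}
\stage{DNNF\\enumeration}
$\xrightarrow{\text{Sec.~\ref{sec:arith},\,\ref{sec:enum}}}$
\stage{sparse\\polynomials}
$\xrightarrow{\text{Thm.~\ref{thm:sparse}}}$
\stage{multilinear\\coefficients}
$\xrightarrow{\text{Thm.~\ref{thm:half}}}$
\stage{transversal\\coefficients}
$\xrightarrow{\text{Prp.~\ref{prp:transversal}}}$
\stage{balanced\\products}
\caption{The reductions used to prove Theorem~\ref{thm:main}}
\label{fig:overview}
\end{figure}

Several ingredients are borrowed. Hashing a sparse output to a dense table is
standard in output-sensitive matrix multiplication~\cite{ABFK24}, and working on
batches of prefixes is close in spirit to the reductions from enumeration to
listing in~\cite{BFW26,CS23}. Evaluating a circuit in the group algebra of
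$\F_2^h$, with random weights against cancellation, is due to
Koutis~\cite{Koutis08} and Williams~\cite{Williams09}. Splitting a function on
the cube into a low-degree part and a sparse part is also used by Alman and
Williams~\cite{AW17}. We rely on fast subset convolution~\cite{BHKK07,BHKK10},
and on an identity of Sch\"onhage~\cite{Schonhage81} whose powers give
Coppersmith's algorithm for thin matrices~\cite{Coppersmith82}. What is new is
the treatment of all splits at once, and the reduction of an arbitrary circuit to
that problem.

We also give two applications to databases. The first removes the determinism
assumption from the enumeration result for factorized representations
in~\cite{ABJM17}. The second concerns unions of acyclic conjunctive queries, with
exponents that depend neither on the arity nor on the number of disjuncts.

Section~\ref{sec:prelim} fixes notation and states the results.
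Section~\ref{sec:arith} turns the DNNF into arithmetic circuits. We then develop
the algebraic algorithm from the inside out: balanced products in
Section~\ref{sec:products}, multilinear coefficients in Section~\ref{sec:coeff},
and sparse polynomials in Section~\ref{sec:sparse}. Section~\ref{sec:enum} gives
the enumeration algorithm, Section~\ref{sec:appl} the applications, and
Section~\ref{sec:concl} some open questions.

\section{Preliminaries and Problem Statement}
\label{sec:prelim}

We write $[h]$ for $\{1,\dots,h\}$. Logarithms are in base two, and all constants
hidden in $O(\cdot)$ are absolute.

\paragraph{Circuits.}
We consider Boolean circuits whose gates are literals, AND-gates and OR-gates,
with one output gate. An AND-gate (resp., OR-gate) without inputs is the constant
$1$ (resp., $0$). The size $|C|$ counts gates and wires. The \emph{scope} of a
gate is the set of variables with a literal below it. A circuit is a \emph{DNNF}
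if the inputs of each AND-gate have pairwise disjoint scopes. We make no other
assumption. In particular, several inputs of an OR-gate may be true together, and
no v-tree is needed.

We name the variables $0,\dots,n-1$, where $2\le n\le|C|$, and we set
$w=\lceil\log n\rceil$. An \emph{assignment} $S$ is the set of true variables of
a valuation, and $|S|$ is its \emph{Hamming weight}. Its \emph{code} is the
concatenation of the $w$-bit representations of its elements in increasing order.
We set $\|S\|=1+w|S|$.

An \emph{arithmetic circuit} over a commutative ring has variables and constants
as inputs, and addition and multiplication gates of fan-in two.

\paragraph{Enumeration.}
We use a RAM with access to random bits, whose words are large enough to address
the memory in use. After the preprocessing, the algorithm must output every
satisfying assignment exactly once and then stop. The \emph{delay} of an
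assignment is the time since the previous output, or since the end of the
preprocessing for the first one. In algebraic subroutines, an \emph{operation} is
a ring operation or a RAM instruction.

\paragraph{Main results.}
We prove the following trade-off.

\begin{theorem}\label{thm:main}
Given a DNNF $C$ and an integer $t\ge1$, we can enumerate the satisfying
assignments of $C$ with preprocessing time and memory usage $|C|^{O(t^4)}$,
producing each assignment $S$ with delay
\[|C|^{1/t}\cdot\|S\|^{O(1)}.\]
The assignments are sorted by Hamming weight, then by the lexicographic order of
their codes. The resource bounds hold on every run, and the whole output is
correct with probability at least $1-1/|C|$.
\end{theorem}

The choices $t=\lceil1/\eps\rceil$ and $t=\lceil\log|C|\rceil$ give the two ends
of the trade-off.

\begin{theorem}\label{thm:cases}
With the same guarantees, the satisfying assignments of a DNNF $C$ can be
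enumerated:
\begin{enumerate}
\item for any fixed $\eps>0$, with polynomial preprocessing and delay
$|C|^{\eps}\cdot\|S\|^{O(1)}$;
\item with preprocessing $2^{O(\log^5|C|)}$ and delay $\|S\|^{O(1)}$.
\end{enumerate}
\end{theorem}

\paragraph{Two standard tools.}
The first tool is Yates' algorithm~\cite{Yates37}. A Kronecker product of
$\kappa$ matrices, each with at most $9$ rows and $9$ columns, can be applied to
a vector in $O(\kappa9^\kappa)$ ring operations, by applying the factors one at a
time.

The second is subset convolution. Let $\Lambda$ be a commutative ring and let
$\calD$ be a family of subsets of $[h]$ that is closed under taking subsets.
Write $y^\tau=\prod_{i\in\tau}y_i$. We denote by $\Lambda\langle\calD\rangle$ the
quotient of $\Lambda[y_1,\dots,y_h]$ in which every monomial other than the
$y^\tau$ with $\tau\in\calD$ is zero. A computation in this quotient gives the
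correct coefficients of all these $y^\tau$.

\begin{lemma}[\cite{BHKK07,BHKK10}]\label{lem:conv}
Two elements of $\Lambda\langle\calD\rangle$ can be multiplied in
$|\calD|\cdot h^{O(1)}$ operations.
\end{lemma}

\begin{proof}
For $a=\sum a_\tau y^\tau$ and $u\in\calD$, let
$\tilde a(u)=\sum_{\tau\subseteq u}a_\tau z^{|\tau|}\in\Lambda[z]$. Then
\[\tilde a(u)\,\tilde b(u)=\sum_{\tau\subseteq u}\ \sum_{\pi\cup\pi'=\tau}
a_\pi b_{\pi'}z^{|\pi|+|\pi'|}.\]
M\"obius inversion gives the inner sum for each $\tau$, and its coefficient of
$z^{|\tau|}$ is the coefficient of $y^\tau$ in $ab$. Each transform takes one
pass per element of $[h]$ and never leaves $\calD$.
\end{proof}

\section{Reducing to Arithmetic Circuits}
\label{sec:arith}

In this section we express the prefixes of the satisfying assignments as the
monomials of a polynomial. Fix the input DNNF $C$ and write $m=|C|$. We may
assume that $C$ is satisfiable, since this is tested in linear time.

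\paragraph{Weighted traces.}
We first rewrite $C$ in polynomial time to an equivalent DNNF $C'$ with three
properties: every gate is a literal or has two inputs, the two inputs of an
OR-gate have the same scope, and the output has all variables in its scope. This
is standard. One propagates constants, splits large gates, and conjoins
$x\vee\neg x$ wherever a variable $x$ is missing.

A \emph{trace} of $C'$ is obtained by starting at the output and following both
input wires of each AND-gate reached, and one input wire of each OR-gate reached.
Scopes are non-empty and AND-gates are decomposable, so a trace is a tree with
exactly one literal of each variable. It thus defines an assignment. The
assignments defined by traces are exactly the satisfying ones.

Give each wire $e$ entering an OR-gate a \emph{weight} $r_e$. For an assignment
$S$, let $c_S$ be the sum, over the traces that define $S$, of the product of the
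weights in the trace. Now replace the literals $x$ and $\neg x$ by indeterminates
$X_x$ and $\bar X_x$, the AND-gates by products, and the OR-gates by weighted
sums. The resulting arithmetic circuit computes
\[P_C=\sum_Sc_S\prod_{x\in S}X_x\prod_{x\notin S}\bar X_x.\]

\begin{lemma}\label{lem:nonzero}
The sum of $c_S$ over any non-empty set of satisfying assignments is a non-zero
polynomial over $\F_2$ in the weights, of degree at most $|C'|$.
\end{lemma}

\begin{proof}
A trace uses each wire at most once, and is determined by the wires that it
chooses at OR-gates. Hence different traces contribute different multilinear
monomials.
\end{proof}

\paragraph{Prefixes.}
Fix a Hamming weight $k$ with $1\le k\le n$, and fix values for the weights in a
field. A binary word $p$ is \emph{viable} if it is a prefix of the code of a
satisfying assignment of weight $k$. Its \emph{value} is
\[\val(p)=\sum\{c_S\mid|S|=k\text{ and $p$ is a prefix of the code of }S\}.\]
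Words that are not viable have value zero.

A word $p$ with $1\le|p|\le kw$ can be cut uniquely into $j<k$ numbers
$x_1,\dots,x_j$ of $w$ bits each, followed by a \emph{tail} $v$ with
$1\le|v|\le w$. We call $p$ \emph{well-formed} if $x_1<\dots<x_j<n$, and we then
set $\mon(p)=X_{x_1}\cdots X_{x_j}Z_v$, where $Z_v$ is a new indeterminate. Every
viable word is well-formed, and different well-formed words have different
monomials.

\begin{proposition}\label{prp:interval}
Given words $p_-\le p_+$ of the same length $i$, with $1\le i\le kw$, we can
build in $m^{O(1)}$ operations an arithmetic circuit for
$\sum\val(p)\,\mon(p)$, where $p$ ranges over the well-formed words of length $i$
with $p_-\le p\le p_+$. In particular, the value of one word can be computed in
$m^{O(1)}$ operations.
\end{proposition}

\begin{proof}
We first select the assignments. The interval $[p_-,p_+]$ is a disjoint union of
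at most $2i$ sets, each consisting of all extensions of a non-empty word $p'$. We
can ignore the $p'$ that are not well-formed. Let $p'$ consist of
$x_1,\dots,x_{j'}$ and a tail $v'$. The code of $S$ starts with $p'$ if and only
if
\[S\cap\{0,\dots,x\}=\{x_1,\dots,x_{j'},x\}\]
for some variable $x$ that is larger than $x_1,\dots,x_{j'}$ and whose
representation starts with $v'$. This $x$ is then unique. For a given $x$, we
select these assignments in $P_C$ by setting the indeterminates of the
incompatible literals to zero. Summing over all $p'$ and $x$ gives a polynomial
$P'$. Its terms for assignments of weight $k$ are exactly the terms of $P_C$ whose
code has a prefix in $[p_-,p_+]$.

We then rename the monomials. Write $i=jw+i'$ with $1\le i'\le w$, and let $U,V$
be new indeterminates. For a variable $x$, let $v$ be its first $i'$ bits, and
substitute in $P'$:
\[\bar X_x:=0,\qquad X_x:=Z_v,\qquad \bar X_{x'}:=1\ \ (x'\ne x),\qquad
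X_{x'}:=UX_{x'}\ \ (x'<x),\qquad X_{x'}:=V\ \ (x'>x).\]
The coefficient of $U^jV^{k-j-1}$ collects the selected assignments of weight $k$
whose $(j+1)$-th element is $x$, each with the monomial of its prefix of length
$i$. We obtain a circuit for this coefficient by storing, at each gate, the
coefficients of $U^aV^b$ for $a,b<k$. This multiplies the size by $O(k^4)$. It
remains to sum over $x$.

For the last claim, take $p_-=p_+$ and set all indeterminates to $1$.
\end{proof}

\section{Summing Balanced Products}
\label{sec:products}

This section contains the algebraic core of the algorithm. Let $\Lambda$ be a
commutative ring, let $t\ge1$, and let $\ell\ge2$ be even. We set
\[Q=3^{180},\qquad q=tQ.\]
A \emph{pattern} is a set $I\subseteq[\ell]$ with $\ell/3<|I|\le2\ell/3$, and
$\bar I$ is its complement. For $\xi\in[q]^\ell$, we write $\xi_I$ for the
restriction of $\xi$ to $I$.

\begin{proposition}\label{prp:products}
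Suppose that we are given, for every pattern $I$ and every
$\sigma\in\{1,2\}^\ell$, two arrays $A_{I,\sigma}:[q]^I\to\Lambda$ and
$B_{I,\sigma}:[q]^{\bar I}\to\Lambda$. Then we can compute
\[F(\xi)=\sum_I\sum_\sigma A_{I,\sigma}(\xi_I)\,B_{I,\sigma}(\xi_{\bar I})\]
for all $\xi\in[q]^\ell$ in $q^\ell(1+1/t)^\ell\,(t\ell)^{O(1)}$ operations.
\end{proposition}

For a single pattern, this is a thin matrix product. Treating the patterns
separately would cost an extra factor close to $2^\ell$, which we cannot afford.
We will use one part of each index $\xi_j$ to sum over $\sigma$, and another part
to sum over $I$.

\paragraph{Four maps with one decoder.}
A \emph{cell} is an element of $\{0,1,2\}^2$. We define four bilinear maps
$\Gamma(a,b)$, each returning an array indexed by cells.
\begin{itemize}
\item In \emph{type $AB$}, both $a$ and $b$ are indexed by $\{0,1,2,\sa,\sd\}$.
The output at the cell $(i,i')$ is $a_ib_{i'}$, except that at the cell $(2,2)$
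it is $a_\sa b_\sa+a_\sd b_\sd$.
\item In \emph{type $AA$}, the array $a$ is indexed by cells and $b$ has a single
entry. The output at the cell $c$ is $a_cb$.
\item \emph{Types $BA$ and $BB$} are obtained from these by exchanging the roles
of $a$ and $b$.
\end{itemize}
Let $\eps$ be an indeterminate and let $\odot$ be the entrywise product. For an
array $R$ indexed by cells, let $\Sigma(R)=\sum_{i\le1}\sum_{i'\le2}R_{(i,i')}$
be the sum of its first two rows. The \emph{decoder} $\delta$ is the linear map
given by
\[\delta(R)_c=\eps^2R_c\quad\text{for }c\ne(2,2),\qquad
\delta(R)_{(2,2)}=\Sigma(R)-R_{(2,2)}.\]

\begin{lemma}\label{lem:gadget}
For each of the four maps $\Gamma$, there are linear maps $\alpha$ and $\beta$
with coefficients in $\mathbb{Z}[\eps]$, returning arrays indexed by cells, such
that
\[\delta\bigl(\alpha(a)\odot\beta(b)\bigr)\equiv\eps^2\,\Gamma(a,b)
\pmod{\eps^3}.\]
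\end{lemma}

\begin{proof}
For type $AB$, we use Sch\"onhage's identity~\cite{Schonhage81} for a $2\times3$
outer product, together with two ordinary products. Let $\alpha(a)$ and
$\beta(b)$ be respectively
\[\begin{pmatrix}
a_0&a_0+\eps a_\sa&a_0+\eps a_\sd\\
a_1&a_1-\eps a_\sa&a_1-\eps a_\sd\\
a_2&a_2&a_0+a_1\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}
b_0-\eps(b_\sa+b_\sd)&b_1+\eps b_\sa&b_2+\eps b_\sd\\
b_0&b_1&b_2\\
b_0&b_1&b_0+b_1+b_2\end{pmatrix}.\]
At each cell $(i,i')\ne(2,2)$, their entrywise product is $a_ib_{i'}$ modulo
$\eps$. Its first two rows sum to
\[(a_0+a_1)(b_0+b_1+b_2)+\eps^2(a_\sa b_\sa+a_\sd b_\sd),\]
and $\delta$ subtracts the first term.

For type $AA$, let all entries of $\beta(b)$ be $b$. Let $\alpha(a)_c=a_c$ for
$c\ne(2,2)$, and let $\alpha(a)_{(2,2)}=\Sigma(a)-\eps^2a_{(2,2)}$. The identity
then holds exactly. The two other types follow because $\odot$ is commutative.
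\end{proof}

\paragraph{Summing over all patterns.}
The point of Lemma~\ref{lem:gadget} is that $\delta$ does not depend on the type.
We can therefore add the contributions of all patterns before decoding them.

\begin{proof}[Proof of Proposition~\ref{prp:products}]
We proceed in five steps.

\emph{Step 1: pairing the indices.}
Partition the pairs of elements of $[\ell]$ into $\ell-1$ perfect matchings, as
in a round-robin tournament. A pair is \emph{mixed} for $I$ if exactly one of its
elements is in $I$. A pattern has $|I|(\ell-|I|)\ge2\ell^2/9$ mixed pairs, so
some matching contains at least $2\ell/9$ of them. Assign each pattern to one
such matching. We treat the matchings separately and add the results. From now
on, fix one matching and consider only the patterns assigned to it.

Identify $[q]$ with $[t]\times\{0,1,2\}^{180}$. Each $\xi_j$ then consists of a
\emph{label} $\rho_j\in[t]$ and $180$ ternary digits. A \emph{block} consists of
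a matched pair $j<j'$ and one of the $180$ digit positions. The digits of $\xi_j$
and $\xi_{j'}$ at that position form the cell of $\xi$ in that block. There are
$\kappa=90\ell$ blocks, which we order arbitrarily, and $9^\kappa=Q^\ell$. So
$\xi$ is described by its labels $\rho\in[t]^\ell$ and by a sequence of $\kappa$
cells.

Given a pattern $I$, each block receives a type. Its first letter is $A$ if
$j\in I$ and $B$ otherwise, and its second letter is defined in the same way from
$j'$. At least $40\ell$ blocks are mixed, that is, have type $AB$ or $BA$. Let
$\Gamma_I$, $\alpha_I$ and $\beta_I$ be the Kronecker products, over the blocks,
of the maps for these types. Taking the Kronecker product of the identities of
Lemma~\ref{lem:gadget} gives
\begin{equation}\label{eq:kron}
\delta^{\otimes\kappa}\bigl(\alpha_I(a)\odot\beta_I(b)\bigr)\equiv
\eps^{2\kappa}\,\Gamma_I(a,b)\pmod{\eps^{2\kappa+1}}.
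\end{equation}
We compute in the ring $\Lambda'=\Lambda[\eps]/(\eps^{2\kappa+1})$, at a cost of
$O(\ell^2)$ operations in $\Lambda$ for each operation in $\Lambda'$.

\emph{Step 2: storing $\sigma$ in the stars.}
For each pattern $I$ and each $\rho'\in[t]^I$, we define a first argument
$a_{I,\rho'}$ for $\Gamma_I$. An index $\omega$ of this argument has one symbol
per block. If we read each star as the digit $2$, then $\omega$ gives all digits
of the coordinates in $I$. Together with $\rho'$, it thus describes some
$\xi'\in[q]^I$. Suppose that $\omega$ has at least $\ell$ stars, and that all its
stars after the first $\ell$ are $\sa$. Then we set
$a_{I,\rho'}(\omega)=A_{I,\sigma}(\xi')$, where $\sigma$ is the sequence of
subscripts of the first $\ell$ stars. Otherwise we set $a_{I,\rho'}(\omega)=0$.
For $\rho''\in[t]^{\bar I}$, we define $b_{I,\rho''}$ from the arrays
$B_{I,\sigma}$ in the same way.

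Consider $\xi\in[q]^\ell$ with labels $\rho$. Let $E_I(\xi)$ be the set of mixed
blocks in which its cell is $(2,2)$. The entry of
$\Gamma_I(a_{I,\rho_I},b_{I,\rho_{\bar I}})$ at the cells of $\xi$ is a sum with
one term for each way of placing stars on the blocks of $E_I(\xi)$. In each term,
the two indices have the same stars and no others, and they describe $\xi_I$ and
$\xi_{\bar I}$. Hence this entry equals
\begin{equation}\label{eq:entry}
\sum_\sigma A_{I,\sigma}(\xi_I)\,B_{I,\sigma}(\xi_{\bar I})
\end{equation}
if $|E_I(\xi)|\ge\ell$, and it equals zero otherwise.

We compute all vectors $\alpha_I(a_{I,\rho'})$ and $\beta_I(b_{I,\rho''})$ with
Yates' algorithm. There are at most $2\sum_{J\subseteq[\ell]}t^{|J|}=2(t+1)^\ell$
of them, so this takes $(t+1)^\ell Q^\ell\ell^{O(1)}$ operations.

\emph{Step 3: separating the patterns with the labels.}
We next compute, for all $\rho\in[t]^\ell$, the vector
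\[R_\rho=\sum_I\alpha_I(a_{I,\rho_I})\odot\beta_I(b_{I,\rho_{\bar I}}).\]
Fix one of its $Q^\ell$ coordinates $c$. Introduce indeterminates $z_{j,i}$ for
$j\in[\ell]$ and $i\in[t]$, and consider the product
\[\Bigl(\sum_{I,\rho'}\alpha_I(a_{I,\rho'})_c\prod_{j\in I}z_{j,\rho'_j}\Bigr)
\cdot
\Bigl(\sum_{J,\rho''}\beta_J(b_{J,\rho''})_c\prod_{j\in\bar J}z_{j,\rho''_j}\Bigr).\]
A product of two terms has exactly one indeterminate for each $j\in[\ell]$ if and
only if $I=J$. So the coefficient of $\prod_jz_{j,\rho_j}$ is $(R_\rho)_c$. We
compute the product in $\Lambda'\langle\calD\rangle$, where $\calD$ consists of
the subsets of $[\ell]\times[t]$ with at most one element for each $j$. We have
$|\calD|=(t+1)^\ell$. By Lemma~\ref{lem:conv}, all coordinates $c$ together take
$(t+1)^\ell Q^\ell(t\ell)^{O(1)}$ operations.

\emph{Step 4: decoding.}
For each $\rho$, apply $\delta^{\otimes\kappa}$ to $R_\rho$ with Yates' algorithm
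and keep the coefficient of $\eps^{2\kappa}$. This takes $q^\ell\ell^{O(1)}$
operations. By~\eqref{eq:kron} and Step~2 we obtain, for every $\xi$, the sum
of~\eqref{eq:entry} over the patterns $I$ with $|E_I(\xi)|\ge\ell$.

\emph{Step 5: the missing terms.}
Fix $I$ and draw $\xi$ uniformly. The mixed blocks belong to $E_I(\xi)$
independently, each with probability $1/9$. By Markov's inequality,
\[\Pr\bigl[|E_I(\xi)|<\ell\bigr]\le2^\ell\,\mathbb{E}\bigl[2^{-|E_I(\xi)|}\bigr]
\le2^\ell\,(17/18)^{40\ell}\le4^{-\ell},\]
where we used $(17/18)^{40}<1/8$. So there are at most $2^{-\ell}q^\ell$ pairs
$(I,\xi)$ with $|E_I(\xi)|<\ell$. We list them by backtracking over the blocks,
which never reaches a dead end, and we compute each sum~\eqref{eq:entry} directly
with $2^\ell$ multiplications. This takes $q^\ell(t\ell)^{O(1)}$ operations.

Since $(t+1)^\ell Q^\ell=q^\ell(1+1/t)^\ell$, all steps obey the claimed bound.
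\end{proof}

\section{Extracting Multilinear Coefficients}
\label{sec:coeff}

We now use Proposition~\ref{prp:products} to compute many coefficients of an
arithmetic circuit at once, at a cost per coefficient that is much smaller than
the circuit.

\paragraph{Transversal coefficients.}
We keep the notation of Section~\ref{sec:products}. We start with variables that
come in $\ell$ groups of size $q$.

\begin{proposition}\label{prp:transversal}
Given an arithmetic circuit over $\Lambda$ with at most $2^\ell$ gates, in
variables $y_{j,i}$ with $j\in[\ell]$ and $i\in[q]$, we can compute the
coefficients of $\prod_{j}y_{j,\xi_j}$ for all $\xi\in[q]^\ell$ in
$q^\ell(1+1/t)^\ell\,(t\ell)^{O(1)}$ operations.
\end{proposition}

\begin{proof}
We use the classical decomposition of a circuit along gates of intermediate
degree~\cite{VSBR83}. For a gate $g$ and a set $I\subseteq[\ell]$, let
$g_I:[q]^I\to\Lambda$ map $\xi$ to the coefficient of $\prod_{j\in I}y_{j,\xi_j}$
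in the polynomial computed at $g$. Writing $\otimes$ for the outer product of
arrays on disjoint index sets, we have
\[(g'+g'')_I=g'_I+g''_I,\qquad
(g'\times g'')_I=\sum_{J\subseteq I}g'_J\otimes g''_{I\setminus J}.\]
With these rules we compute bottom-up all $g_I$ with $|I|\le2\ell/3$.

Let $g_0$ be the output gate. We maintain arrays
$b_{g,I}:[q]^{\bar I}\to\Lambda$, for all gates $g$ and all $I$ with
$|I|>\ell/3$, such that
\[(g_0)_{[\ell]}=\sum_{g,I}g_I\otimes b_{g,I}.\]
Initially $b_{g_0,[\ell]}=1$ and all other arrays are zero. We visit the gates in
reverse topological order. At the gate $g$, for each $I$ with $|I|>2\ell/3$, we
do the following and then set $b_{g,I}$ to zero.
\begin{itemize}
\item If $g$ is a variable or a constant, then $g_I=0$ because $|I|\ge2$, and
there is nothing to do.
\item If $g=g'+g''$, we add $b_{g,I}$ to $b_{g',I}$ and to $b_{g'',I}$.
\item If $g=g'\times g''$, we consider each $J\subseteq I$. If $|J|\ge|I|/2$, we
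add $g''_{I\setminus J}\otimes b_{g,I}$ to $b_{g',J}$. Otherwise we add
$g'_J\otimes b_{g,I}$ to $b_{g'',I\setminus J}$.
\end{itemize}
In the last case, the larger of $J$ and $I\setminus J$ has more than $\ell/3$
elements. The smaller has at most $\ell/2$ elements, so its array has already
been computed. The invariant is preserved.

Every array that we handle has at most $q^{2\ell/3}$ entries, and each gate
involves at most $3^\ell$ pairs $J\subseteq I$. The two passes therefore take
$6^\ell q^{2\ell/3}\ell^{O(1)}\le q^\ell\ell^{O(1)}$ operations.

At the end, $b_{g,I}$ is non-zero only if $I$ is a pattern, and then $g_I$ is
known. We index the gates by elements of $\{1,2\}^\ell$, pad with zero arrays,
and apply Proposition~\ref{prp:products}.
\end{proof}

\paragraph{Coefficients up to half the degree.}
We now drop the assumption that the variables come in groups. The following
parameters are used in the rest of the proof.

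\begin{definition}\label{def:param}
Given integers $M\ge2$ and $t\ge1$, let $\ell$ be the least even integer with
$2^\ell\ge M$, and let
\[q=tQ,\qquad d=16qt\ell,\qquad h=(16qt)^2\ell.\]
A set $\tau\subseteq[h]$ is \emph{light} if $|\tau|<h/2-d$, it is \emph{heavy} if
$|\tau|>h/2+d$, and it is \emph{central} otherwise.
\end{definition}

Note that $h=O(t^4\log M)$ and $d^2=h\ell$. By Hoeffding's inequality, the light
sets and the heavy sets each make up a fraction at most
$e^{-2d^2/h}=e^{-2\ell}\le1/M$ of all subsets of $[h]$.

\begin{theorem}\label{thm:half}
Let $\Phi\in\F[y_1,\dots,y_h]$ be given by an arithmetic circuit with at most $M$
gates over a field $\F$. In $2^hM^{3/t}h^{O(1)}$ operations, we can either
compute the coefficients of $y^\tau$ in $\Phi$ for all $\tau$ that are not heavy,
or report failure. Failure has probability at most $1/4$.
\end{theorem}

\begin{proof}
The light sets form a family $\calD$ that is closed under taking subsets, with
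$|\calD|\le2^h/M$. We get their coefficients by evaluating the circuit in
$\F\langle\calD\rangle$. By Lemma~\ref{lem:conv}, this takes $2^hh^{O(1)}$
operations.

We turn to the central sets. A \emph{region} is an injective map
$\varphi:[\ell]\times[q]\to[h]$. It \emph{captures} $\tau$ if, for each
$j\in[\ell]$, there is exactly one $i\in[q]$ with $\varphi(j,i)\in\tau$. Let $H$
be the set of the $h-q\ell$ elements outside the image of $\varphi$, and let
$\Lambda=\F\langle2^H\rangle$. We view the variables indexed by $H$ as constants
of $\Lambda$, and we rename $y_{\varphi(j,i)}$ to $y_{j,i}$. The coefficients
returned by Proposition~\ref{prp:transversal} are then elements of $\Lambda$, and
their coordinates are the coefficients of $y^\tau$ in $\Phi$ for all $\tau$
captured by $\varphi$. By Lemma~\ref{lem:conv}, processing one region takes
\begin{equation}\label{eq:region}
q^\ell(1+1/t)^\ell\cdot2^{h-q\ell}\cdot h^{O(1)}
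\end{equation}
operations.

Fix a central set $\tau$ and draw a region uniformly at random. For
$\xi\in[q]^\ell$, consider the event that $\varphi(j,i)\in\tau$ holds exactly
when $i=\xi_j$. Reveal the $q\ell$ values of $\varphi$ one at a time. Both $\tau$
and its complement have at least $h/2-d$ elements, and $q\ell\le d$. So each
value falls on the required side with conditional probability at least
\[\frac{h/2-2d}{h}=\frac12\Bigl(1-\frac1{4qt}\Bigr).\]
The events for different $\xi$ are disjoint. Since $1-x\ge4^{-x}$ for
$0\le x\le1/2$, the probability that $\varphi$ captures $\tau$ is at least
\[q^\ell\,2^{-q\ell}\Bigl(1-\frac1{4qt}\Bigr)^{q\ell}\ \ge\
\gamma:=q^\ell\,2^{-q\ell}\,2^{-\lceil\ell/t\rceil}.\]

We process $\lceil(h+2)/\gamma\rceil$ independent random regions, and we report
failure if some central set is not captured. This has probability at most
$2^he^{-(h+2)}<1/4$. Multiplying~\eqref{eq:region} by the number of regions, the
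total cost is
\[2^h\cdot2^{\ell/t}(1+1/t)^\ell\cdot h^{O(1)}\le2^h\cdot2^{3\ell/t}\cdot h^{O(1)}.\]
We conclude because $2^\ell<4M$.
\end{proof}

\section{Recovering Sparse Polynomials}
\label{sec:sparse}

Theorem~\ref{thm:half} needs few variables, while the polynomials of
Section~\ref{sec:arith} have many variables and an irregular set of monomials. In
this section we bridge the gap by hashing. We still use the parameters of
Definition~\ref{def:param}.

\begin{theorem}\label{thm:sparse}
Let $\F$ be a field of characteristic two, and let $P$ be a polynomial over $\F$
in at most $M$ variables. Suppose that we are given:
\begin{itemize}
\item an arithmetic circuit for $P$ with at most $M/(5h)$ gates;
\item a set $Y$ of at most $2^{h-2}$ multilinear monomials of degree at most $k$,
which contains all monomials of $P$;
\item a procedure that returns the coefficient $P_\mu$ of any $\mu\in Y$ in at
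most $M$ operations.
\end{itemize}
Then, for any $\lambda\ge1$, we can compute $P_\mu$ for all $\mu\in Y$ in
$2^hM^{3/t}(hk\lambda)^{O(1)}$ operations, with failure probability at most
$2^{-\lambda}$.
\end{theorem}

\begin{proof}
We identify subsets of $[h]$ with vectors of $\F_2^h$, and write $\oplus$ for
their sum. The algorithm works in independent rounds, and we describe one round.

\emph{Hashing.}
Draw independent uniform vectors $\eta_0$ and $\eta_X$, one for each variable
$X$. The \emph{hash} of a multilinear monomial $\mu$ is
$\eta(\mu)=\eta_0\oplus\bigoplus_{X\in\mu}\eta_X$. The hashes of different
monomials are uniform and pairwise independent. We compute them for all
$\mu\in Y$. Define
\[f(u)=\sum_{\mu\in Y:\ \eta(\mu)=u}P_\mu,\qquad
\hat f(\tau)=\sum_{u\supseteq\tau}f(u).\]
Our goal is to compute all values of $\hat f$. M\"obius inversion then gives $f$
in $2^hh^{O(1)}$ operations, and $P_\mu=f(\eta(\mu))$ whenever no other monomial
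of $Y$ has the same hash as $\mu$.

\emph{Heavy sets.}
The expected number of monomials of $Y$ with a heavy hash is at most $|Y|/M$. If
there are more than $4|Y|/M$, we abandon the round. This has probability at most
$1/4$. Otherwise we call the given procedure on each of them, at total cost
$4|Y|\le2^h$. This gives $f(u)$ for all heavy $u$. Supersets of heavy sets are
heavy, so $h$ passes over the table give $\hat f(\tau)$ for all heavy $\tau$.

\emph{Other sets.}
Let $\chi(u)=\prod_{i\in u}(1+y_i)=\sum_{\tau\subseteq u}y^\tau$. Substitute
$\chi(\eta_X)$ for each variable $X$ of $P$, and multiply the result by
$\chi(\eta_0)$. This gives a polynomial $\Phi\in\F[y_1,\dots,y_h]$. A circuit
with $s$ gates for $P$ yields one with at most $hs+3h+1\le5hs\le M$ gates for
$\Phi$.

In characteristic two we have $(1+y_i)^2=1+y_i^2$. So, modulo
$y_1^2,\dots,y_h^2$, we have $\chi(u)\chi(u')\equiv\chi(u\oplus u')$, and
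therefore
\[\Phi\equiv\sum_{\mu\in Y}P_\mu\,\chi(\eta(\mu))
=\sum_{\tau\subseteq[h]}\hat f(\tau)\,y^\tau.\]
Thus $\hat f(\tau)$ is the coefficient of $y^\tau$ in $\Phi$.
Theorem~\ref{thm:half} computes it for all $\tau$ that are not heavy. If it
reports failure, we abandon the round.

\emph{Repetition.}
A given $\mu\in Y$ shares its hash with another monomial of $Y$ with probability
at most $|Y|/2^h\le1/4$. The round is abandoned with probability at most $1/2$.
So each round determines $P_\mu$ with probability at least $1/4$. After
$O(h+\lambda)$ rounds, all coefficients are known except with probability
$2^{-\lambda}$.
\end{proof}

\section{Enumerating Assignments}
\label{sec:enum}

We can now prove Theorem~\ref{thm:main}. We test the empty assignment directly,
and we treat the Hamming weights $k=1,\dots,n$ one after the other.

\paragraph{Parameters.}
Let $M=m^c$. We choose the absolute constant $c$ so that $M$ bounds the costs in
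Proposition~\ref{prp:interval} and the number of indeterminates, and so that the
circuits built there have at most $M/(5(nw+3))$ gates. Let $h$ be given by
Definition~\ref{def:param} for $M$ and $t$, and let
\[N=2^{h-3}=m^{O(t^4)}.\]

For each $k$, we draw the weights $r_e$ uniformly from a field $\F_{2^s}$, where
$s=O(kw+\log m)$ and $2^s\ge2^{kw+1}|C'|m^3$. We take $s$ of the form
$2\cdot3^j$, so that $x^s+x^{s/2}+1$ is irreducible over $\F_2$~\cite{vanLint99}
and field operations take time $s^{O(1)}$. There are fewer than $2^{kw+1}$ viable
words. By Lemma~\ref{lem:nonzero} and the Schwartz--Zippel lemma, they all have
non-zero value, except with probability $m^{-3}$. We assume from now on that this
is the case. A word is then viable if and only if its value is non-zero.

\paragraph{Batches.}
Fix $k$, and let $z$ be either $0^{kw}$ or a viable word of length $kw$. The
\emph{batch} of $z$ is the sorted list of the $N$ least viable words of length
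$kw$ that are at least $z$, or of all of them if there are fewer. A batch is
\emph{full} if it has $N$ elements.

\begin{proposition}\label{prp:batch}
The batch of $z$ can be computed in time $N\cdot m^{O(1)}$. If $N\le2^{kw}$, it
can also be computed in time $NM^{3/t}(kw)^{O(1)}$, with failure probability at
most $2^{-kw}m^{-3}$.
\end{proposition}

\begin{proof}
Let $z_i$ be the prefix of $z$ of length $i$. Let $L_i$ list the $N$ least viable
words of length $i$ that are at least $z_i$, or all of them if there are fewer.
The batch is $L_{kw}$, and $L_0$ is immediate. We compute $L_i$ from $L_{i-1}$,
which we may assume to be non-empty.

A \emph{candidate} is a word that is at least $z_i$ and is obtained by appending
one bit to an element of $L_{i-1}$. There are at most $2N=2^{h-2}$ candidates.
They are well-formed, because the appended bit belongs to the tail. Let
$p_-=z_i$, and let $p_+$ be the last element of $L_{i-1}$ followed by $1$. Every
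viable word of $[p_-,p_+]$ is a candidate. By the choice of $z$, every element of
$L_{i-1}$ extends to a viable candidate. So if $|L_{i-1}|=N$, there are at least
$N$ viable candidates, and if $|L_{i-1}|<N$, every viable word of length $i$ that
is at least $z_i$ is a candidate. In both cases, $L_i$ consists of the $N$ least
candidates with non-zero value, or of all of them if there are fewer.

It remains to compute the values of the candidates. Computing them one at a time
gives the first bound.

For the second bound, $N\le2^{kw}$ implies $\log m\le h\le kw+3\le nw+3$. Hence
the circuit of Proposition~\ref{prp:interval} for $p_-$ and $p_+$ has at most
$M/(5h)$ gates, and $h$ and $s$ are in $O(kw)$. Let $Y$ be the set of monomials
of the candidates. It contains all monomials of the polynomial computed by that
circuit, and the coefficient of $\mon(p)$ is $\val(p)$. So
Theorem~\ref{thm:sparse} applies, and we use it with
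$\lambda=2kw+3\lceil\log m\rceil$. The bounds follow by summing over the $kw$
values of $i$.
\end{proof}

\paragraph{Putting the batches together.}
The idea is to compute each batch while the previous one is being output.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the preprocessing we compute, for every $k$, the batch of $0^{kw}$, using the
first bound of Proposition~\ref{prp:batch}. We link the non-empty batches in
order of $k$. This takes time $m^{O(t^4)}$.

In the enumeration phase, suppose that the current batch is for weight $k$. If it
is not full, it is the last one for this weight, and we output its assignments
from memory. If it is full, then $N\le2^{kw}$. While outputting it, we compute
the batch of its last element, using the second bound of
Proposition~\ref{prp:batch}. The new batch starts with that element, which we do
not output again. Every full batch thus yields at least $N-1$ outputs, and we
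perform an equal share of the computation before each of them. The delay of an
assignment $S$ of weight $k$ is therefore at most
\[M^{3/t}(kw)^{O(1)}=m^{3c/t}\cdot\|S\|^{O(1)}.\]
Memory is reused from one batch to the next, so the memory usage is $m^{O(t^4)}$.
A clock enforces these bounds on runs where a failure occurs.

For each $k$ there are at most $2^{kw}$ batches. Including the choice of weights,
the failure probability for one $k$ is at most $2m^{-3}$, so the total is at most
$2nm^{-3}\le1/m$. If no failure occurs, every satisfying assignment is output
once, in the announced order. Running the algorithm with $3ct$ in place of $t$
gives the theorem.
\end{proof}

\section{Applications}
\label{sec:appl}

Our two applications use the \emph{zero-suppressed semantics} of~\cite{ABJM17}.
There, a decomposable circuit without negation describes a family of sets. A
variable $x$ stands for $\{\{x\}\}$, an OR-gate takes the union of its input
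families, and an AND-gate forms all unions of one set from each input.

Theorem~\ref{thm:main} also holds in this semantics. Indeed, conjoin each input
of an OR-gate with $\neg x$ for every variable $x$ that is in the scope of the
gate but not of that input, and do the same at the output for the variables
outside its scope. By induction on the gates, the resulting DNNF has exactly the
described sets as its satisfying assignments, and its size is polynomial. Both
corollaries below are randomized in the sense of Theorem~\ref{thm:main}.

\paragraph{Factorized representations.}
A \emph{d-representation}~\cite{OZ15} describes a relation by a circuit of unions
and Cartesian products over singletons $\langle A:a\rangle$, where $A$ is an
attribute and $a$ is a value. As observed in~\cite{ABJM17}, it is a decomposable
circuit in zero-suppressed semantics whose variables are the singletons. The
enumeration results of~\cite{OZ15,ABJM17} require determinism, meaning that no
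tuple is produced twice, and a single union or projection can destroy this
property. We need no such assumption.

\begin{corollary}
Given $t\ge1$, any d-representation $D$, and any $k\ge1$ of its attributes, we
can enumerate the projection of the relation of $D$ on these attributes with
preprocessing $|D|^{O(t^4)}$ and delay $|D|^{1/t}(k\log|D|)^{O(1)}$.
\end{corollary}

\begin{proof}
Replace each singleton of another attribute by an AND-gate without inputs. The
circuit stays decomposable and describes the projection. Apply
Theorem~\ref{thm:main}, with $t$ multiplied by a constant.
\end{proof}

\paragraph{Unions of conjunctive queries.}
A conjunctive query is \emph{acyclic} if its atoms can be arranged in a
\emph{join tree}, in which the atoms containing any given variable form a
connected subtree. Any subset of its variables may be free. In a union of such
queries, the disjuncts may have unrelated join trees and may share many answers.
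Running the algorithm of~\cite{BFW26} on each disjunct and removing duplicates
gives a delay bound that is linear in the number of disjuncts.
Theorem~\ref{thm:main} avoids this factor.

\begin{corollary}
Let $\psi$ be a union of acyclic conjunctive queries with $k\ge1$ free variables,
let $D$ be a database, and let $m=|\psi|+|D|$. For any $t\ge1$, we can enumerate
the answers to $\psi$ on $D$ with preprocessing $m^{O(t^4)}$ and delay
$m^{1/t}(k\log m)^{O(1)}$.
\end{corollary}

\begin{proof}
For each disjunct, compute a rooted join tree and assign every free variable to
one atom containing it. For each atom and each fact of $D$ matching it, create an
AND-gate. Its inputs are the singletons that the fact gives to the variables
assigned to the atom, and one OR-gate for each child atom. This OR-gate ranges
over the gates of the facts for the child that agree with the current fact on the
shared variables. The output is the OR of the gates of the root atoms of all
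disjuncts.

The circuit has size $m^{O(1)}$. It is decomposable because each free variable is
assigned to one atom per disjunct. It describes the answers because, in a join
tree, facts that agree along every edge agree globally. We conclude by
Theorem~\ref{thm:main}, again multiplying $t$ by a constant.
\end{proof}

\section{Conclusion}
\label{sec:concl}

We have shown that decomposability alone suffices for enumeration with a delay
that is almost independent of the circuit after polynomial preprocessing, and
fully independent of it after quasi-polynomial preprocessing. This extends the
circuit-based approach to every problem that can be compiled to DNNFs.

The main question left open is whether polynomial preprocessing and delay
$\|S\|^{O(1)}$ can be achieved together for all DNNFs. Our proof loses in two
places: the factor $(1+1/t)^\ell$ in Proposition~\ref{prp:products}, and the
factor $2^{\ell/t}$ caused by the overlap between regions in
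Theorem~\ref{thm:half}. A version of Theorem~\ref{thm:half} with $h=O(\log M)$
and cost $2^hh^{O(1)}$ would answer the question positively. It would also be
interesting to remove the randomization, in particular the random weights that
prevent cancellation in characteristic two, and to make the delay linear in each
assignment, as it is for structured d-DNNFs.

\end{document}
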